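\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hole}{\mathit{Hole}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\thispagestyle{empty}

\noindent{\large\bf A short proof of the large deviation and hole
estimates for Gaussian random holomorphic functions on $\C^n$}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\par
Zrebiec proved that the flat Gaussian random holomorphic function on
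$\C^n$ has no zeros in a ball of large radius $r$ with probability
between $e^{-c_2r^{2n+2}}$ and $e^{-c_1r^{2n+2}}$, and that an upper
bound of the same form holds for large deviations of its unintegrated
counting function. We give a short proof of both results. The upper
bounds come from estimating one Gaussian density, that of the values
on a sparse lattice, and then averaging over the translates of the
lattice. Neither the maximum modulus nor the Poisson kernel is needed.

\section{Introduction}

The zeros of a Gaussian random holomorphic function are spread very
evenly. One measure of this is the hole probability, the chance that
a large ball contains no zero at all. For the function on $\C$ whose
expected zero set is uniform, Offord's method, as developed by Sodin
\cite{So}, bounds this probability by $e^{-cr^2}$ for a disk of radius
$r$. Sodin and Tsirelson \cite{ST} showed that the true power is
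$r^4$, and Zrebiec \cite{Zr} showed that on $\C^n$ it is $r^{2n+2}$.
Shiffman, Zelditch and Zrebiec \cite{SZZ} then obtained analogous
results for positive line bundles over compact manifolds.

The proofs in \cite{ST,Zr,SZZ} share one plan. Two-sided estimates for
the maximum modulus produce many points where the function is not too
small. The Poisson kernel gives a rough bound for the $L^1$ norm of
the logarithm of the modulus on a sphere. A partition of the sphere
and a gradient estimate for the kernel then combine these facts into
a sharp bound for spherical means. Our purpose is to show that all of
these steps can be left out.

Fix $n\geq1$. In multi-index notation, with $\N=\{0,1,2,\ldots\}$,
$j!=j_1!\cdots j_n!$ and $|j|=j_1+\cdots+j_n$, the random function is
$$\psi_\omega(z)=\sum_{j\in\N^n}\omega_j\frac{z^j}{\sqrt{j!}},
\qquad z\in\C^n,$$
where the $\omega_j$ are independent with density
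$\pi^{-1}e^{-|w|^2}$ on $\C$. Let $B_r=\{|z|<r\}$, and let
$n_{\psi_\omega}(r)$ be the unintegrated counting function, that is,
the normalized volume of the zero set in $B_r$ (Definition
\ref{Counting}). We prove the two main theorems of \cite{Zr}.

\begin{theorem}\label{Main}
For every $\delta>0$ there are $c,R>0$, depending only on $n$ and
$\delta$, such that
$$\Prob\big(|n_{\psi_\omega}(r)-r^2|\geq\delta r^2\big)
\leq e^{-cr^{2n+2}}\qquad\text{for all }r>R.$$
\end{theorem}

\begin{theorem}\label{Hole}
Let $\Hole_r$ be the event that $\psi_\omega$ has no zero in $B_r$.
There are $c_1,c_2,R>0$, depending only on $n$, such that
$$e^{-c_2r^{2n+2}}\leq\Prob(\Hole_r)\leq e^{-c_1r^{2n+2}}
\qquad\text{for all }r>R.$$
\end{theorem}

We normalize $n_{\psi_\omega}(r)$ so that it is the number of zeros
when $n=1$. The arXiv version of \cite{Zr} computes with
$\frac{i}{2\pi}\partial\overline\partial\log|\psi_\omega|$, which is
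half of the zero current, and so has $\frac12r^2$ in place of $r^2$.
Since $\delta$ is arbitrary, the two statements are equivalent.

The closest earlier work is \cite{SZZ}, from which we take two ideas.
One is to control the zeros by the $L^1$ norm of the logarithm of the
normalized modulus, using test functions (see also \cite{So}). The
other is that the covariance matrix of the values on a sparse lattice
is close to the identity; see \cite[\S3.2]{SZZ}, where the idea is
traced to Nazarov, Sodin and Volberg. In \cite{SZZ} the lattice serves
only to bound the maximum modulus from below, and the Poisson kernel
argument is still needed to reach the $L^1$ norm. Our observation is
that the lattice gives the $L^1$ bound directly. An integral is an
average of lattice sums, and a bound for exponential moments survives
averaging.

This use of convexity is Hoeffding's device for sums of dependent
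variables \cite[\S5]{Ho}. In one variable, Nishry \cite{Ni} estimated
hole probabilities through the joint density of values on a circle.
Buckley, Nishry, Peled and Sodin \cite[\S2.1]{BNPS} used a negative
moment bound close to our Lemma \ref{Lattice}, after discretizing a
circular mean by complex analysis. Exponential moments of integrals of
the logarithm also appear, for $n=1$, in Tsirelson's work on moderate
deviations \cite{Ts}. For the lower bound in Theorem \ref{Hole} we
make the constant term dominate, as in \cite{ST,Zr}, but we treat all
other coefficients alike and avoid Stirling's formula. No result from
any of these papers is assumed below.

\section{Standard results}

Let $m$ and $\Delta$ be Lebesgue measure and the Laplacian on
$\C^n=\R^{2n}$. We need one classical fact about zero sets, the trace
of the Poincar\'e--Lelong formula \cite[Ch.~3, \S2]{GH}.

\begin{proposition}\label{PL}
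If $f\not\equiv0$ is entire, then $\log|f|$ is locally integrable, and
the distribution $\frac1{2\pi}\Delta\log|f|$ is the positive measure
$A\mapsto\Vol_{2n-2}(Z_f\cap A)$. Here $Z_f$ is the zero set of $f$,
counted with multiplicity.
\end{proposition}

For every $\rho>0$ we have
$\E\sum_j|\omega_j|\rho^{|j|}/\sqrt{j!}\leq
(\sum_{k\geq0}\rho^k/\sqrt{k!})^n<\infty$. Hence, almost surely,
$\psi_\omega$ is entire, and $\psi_\omega(0)=\omega_0\neq0$. Put
$$\xi(z)=e^{-|z|^2/2}\psi_\omega(z),\qquad
u(z)=\log|\xi(z)|=\log|\psi_\omega(z)|-\tfrac12|z|^2.$$
The values of $\xi$ are centered, jointly (circular) complex Gaussian
random variables. Since
$\E\,\psi_\omega(z)\overline{\psi_\omega(w)}
=\sum_jz^j\overline w^j/j!=e^{z\cdot\overline w}$, they satisfy
\begin{equation}\label{Cov}
\big|\E\,\xi(z)\overline{\xi(w)}\big|=e^{-|z-w|^2/2}.
\end{equation}

\section{An estimate for the values of a random holomorphic function
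on a lattice}

Fix $L=L(n)$ so large that the lattice $\Lambda=L\Z^{2n}\subset\C^n$
satisfies
\begin{equation}\label{Sparse}
\sum_{a\in\Lambda\setminus\{0\}}e^{-|a|^2/2}\leq\frac12.
\end{equation}
This is possible because the sum tends to $0$ as $L\to\infty$.

\begin{lemma}\label{Lattice}
For distinct $a_1,\ldots,a_M\in\Lambda$ and any $x\in\C^n$,
$$\E\exp\Big(\sum_{k=1}^M|u(x+a_k)|\Big)\leq e^{3M}.$$
\end{lemma}

\begin{proof}
Let $\Sigma$ be the covariance matrix of the vector
$(\xi(x+a_k))_{k=1}^M$. By \eqref{Cov} and \eqref{Sparse}, the
absolute values of the entries in each row of the Hermitian matrix
$\Sigma-I$ sum to at most $\frac12$. So the eigenvalues of $\Sigma$
lie in $[\frac12,\frac32]$, and the vector has density
$$\frac{e^{-w^*\Sigma^{-1}w}}{\pi^M\det\Sigma}
\leq\Big(\frac2\pi\Big)^Me^{-2|w|^2/3}
\leq\prod_{k=1}^Me^{-|w_k|^2/2},\qquad w\in\C^M.$$
Since $e^{|\log s|}\leq s+s^{-1}$, integration in polar coordinates
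bounds the expectation by the $M$th power of
$$2\pi\int_0^\infty(s^2+1)e^{-s^2/2}\,ds=(2\pi)^{3/2}<e^3.\qedhere$$
\end{proof}

\section{The main lemma}

Let $Q=[0,L)^{2n}$. The cubes $a+Q$, $a\in\Lambda$, tile $\C^n$, and
we call them \emph{cells}.

\begin{lemma}\label{Integral}
If a Borel set $D\subset\C^n$ is covered by $M$ cells, then for every
$t>0$,
$$\Prob\Big(\int_D|u|\,dm\geq t\Big)\leq\exp\big(3M-L^{-2n}t\big).$$
\end{lemma}

\begin{proof}
Let the cells be $a_1+Q,\ldots,a_M+Q$, and set
$S(x)=\sum_k|u(x+a_k)|$. Then $\int_D|u|\,dm\leq\int_QS\,dm$. As
$L^{-2n}m$ is a probability measure on $Q$, Jensen's inequality,
Tonelli's theorem and Lemma \ref{Lattice} give
$$\E\exp\Big(L^{-2n}\int_D|u|\,dm\Big)
\leq L^{-2n}\int_Q\E\,e^{S(x)}\,dm(x)\leq e^{3M}.$$
Now apply Markov's inequality.
\end{proof}

\section{Proof of the main results}

\begin{deff}\label{Counting}
The unintegrated counting function of an entire function $f$ with
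$f(0)\neq0$ is
$$n_f(r)=\frac{(n-1)!}{(\pi r^2)^{n-1}}\Vol_{2n-2}(Z_f\cap B_r).$$
\end{deff}

This is the usual Euclidean expression for the projective volume
$\int_{Z_f\cap B_r}
(\frac{i}{2\pi}\partial\overline\partial\log|z|^2)^{n-1}$.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\mu=\frac1{2n}\Delta\log|\psi_\omega|$ and $v=m(B_1)=\pi^n/n!$.
By Proposition \ref{PL}, $\mu$ is a positive measure and
$\mu(B_r)=\frac\pi n\Vol_{2n-2}(Z_{\psi_\omega}\cap B_r)$. From this
and $\Delta(\frac12|z|^2)=2n$ we get
\begin{equation}\label{Mu}
\frac{n_{\psi_\omega}(r)}{r^2}=\frac{\mu(B_r)}{vr^{2n}},
\qquad\mu=m+\frac1{2n}\Delta u.
\end{equation}

Choose $\varphi_-,\varphi_+\in C_c^\infty(B_2)$, depending only on $n$
and $\delta$, with
$$\varphi_-\leq\mathbf 1_{B_1}\leq\varphi_+,\qquad
\int(\varphi_+-\varphi_-)\,dm\leq\frac{\delta v}2,$$
and let $K=\max_\pm\sup|\Delta\varphi_\pm|$. Testing the second
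identity in \eqref{Mu} against $\varphi_\pm(z/r)$ gives
\begin{equation}\label{Test}
\Big|\int\varphi_\pm(z/r)\,d\mu(z)-r^{2n}\int\varphi_\pm\,dm\Big|
\leq\frac{K}{2nr^2}\int_{B_{2r}}|u|\,dm.
\end{equation}
Since $\mu\geq0$, the number $\mu(B_r)$ lies between the two integrals
$\int\varphi_\pm(z/r)\,d\mu(z)$. Also, both integrals
$\int\varphi_\pm\,dm$ are within $\delta v/2$ of $v$. Dividing by
$vr^{2n}$, we obtain
$$\Big|\frac{n_{\psi_\omega}(r)}{r^2}-1\Big|
\leq\frac\delta2+\frac{K}{2nv\,r^{2n+2}}\int_{B_{2r}}|u|\,dm.$$
If the left side is at least $\delta$, then
$\int_{B_{2r}}|u|\,dm\geq nv\delta r^{2n+2}/K$. The ball $B_{2r}$ is
covered by $M\leq(4r/L+2)^{2n}$ cells, so Lemma \ref{Integral} yields
\begin{equation}\label{Final}
\Prob\big(|n_{\psi_\omega}(r)-r^2|\geq\delta r^2\big)
\leq\exp\Big(3M-\frac{nv\delta}{KL^{2n}}\,r^{2n+2}\Big).
\end{equation}
As $M=O(r^{2n})$, the theorem holds with $c=nv\delta/(2KL^{2n})$.
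\end{proof}

\begin{proof}[Proof of Theorem \ref{Hole}]
On $\Hole_r$ we have $n_{\psi_\omega}(r)=0$, so the upper bound
follows from Theorem \ref{Main} with $\delta=1$.

For the lower bound, put $T=6r^2+n\geq1$ and consider the event
$$\Omega_r=\big\{|\omega_0|\geq1,\ \text{ and }\
|\omega_j|^2\leq e^{|j|-T}\text{ for all }j\neq0\big\}.$$
On $\Omega_r$, for $z\in B_r$, the Cauchy--Schwarz inequality and
$e/6<1/2$ give
\begin{align*}
|\psi_\omega(z)-\omega_0|^2
&\leq\Big(\sum_{j\neq0}\frac{|\omega_j|^2}{6^{|j|}}\Big)
\Big(\sum_j\frac{6^{|j|}|z^j|^2}{j!}\Big)\\
&\leq\Big(e^{-T}\sum_j2^{-|j|}\Big)e^{6r^2}=\Big(\frac2e\Big)^n<1.
\end{align*}
Hence $\Omega_r\subset\Hole_r$.

It remains to estimate $\Prob(\Omega_r)$. For $s>0$, the inequality
$e^s\geq1+s$ gives
\begin{equation}\label{Small}
\Prob(|\omega_j|^2\leq s)=1-e^{-s}\geq\frac1{1+1/s}.
\end{equation}
Let $x_j=e^{1-|j|/T}$. Since $T\geq1$, we have
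$1+x_j^T\leq(1+x_j)^T\leq e^{Tx_j}$, and so
$$\Prob\big(|\omega_j|^2\leq e^{|j|-T}\big)
\geq\frac1{1+x_j^T}\geq e^{-Tx_j}.$$
Summing the geometric series and using \eqref{Small} with $s=1/T$,
$$\sum_{j\in\N^n}x_j=e\,(1-e^{-1/T})^{-n}\leq e\,(1+T)^n.$$
The $\omega_j$ are independent and $\Prob(|\omega_0|\geq1)=e^{-1}$.
Therefore, for $r\geq1$ and a suitable $c_2=c_2(n)$,
$$\Prob(\Hole_r)\geq\Prob(\Omega_r)\geq\exp\big(-1-eT(1+T)^n\big)
\geq e^{-c_2r^{2n+2}}.\qedhere$$
\end{proof}

Both theorems are now proved. We close by noting that the same
argument gives the dependence on $\delta$.

\begin{remark}
In Theorem \ref{Main}, for $0<\delta\leq1$, one may take
$c=c_n\delta^3$ and $R=C_n/\delta$. Here and below, $c_n$ and $C_n$
denote various positive constants depending only on $n$.

Indeed, fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. With $\varepsilon=4^{-n}\delta/2$, take
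$$\varphi_+(z)=\chi\Big(\frac{|z|-1}{\varepsilon}\Big),\qquad
\varphi_-(z)=\chi\Big(\frac{|z|-1}{\varepsilon}+1\Big).$$
These are admissible because
$(1+\varepsilon)^{2n}-(1-\varepsilon)^{2n}\leq4^n\varepsilon=\delta/2$,
and they have $K\leq C_n\delta^{-2}$. Their Laplacians vanish when
$\big||z|-1\big|>\varepsilon$, so in \eqref{Test} the ball $B_{2r}$ may
be replaced by the shell $\big||z|-r\big|\leq\varepsilon r$. If
$\varepsilon r\geq L\sqrt{2n}$, the cells meeting this shell lie in
$\big||z|-r\big|\leq2\varepsilon r$, and comparing volumes shows that
there are $M\leq C_n\delta r^{2n}$ of them. The right side of
\eqref{Final} is then at most
$\exp(C_n\delta r^{2n}-c_n\delta^3r^{2n+2})$, which proves the claim.

For $n=1$ and $\delta=r^{\alpha-2}$ with $1<\alpha\leq2$, this gives
$\Prob(|n_{\psi_\omega}(r)-r^2|\geq r^\alpha)\leq e^{-cr^{3\alpha-2}}$
for large $r$. The power $3\alpha-2$ is the correct one, by the
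Jancovici--Lebowitz--Manificat law of Nazarov, Sodin and Volberg
\cite{NSV}.
\end{remark}

\end{document}
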